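\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\Gbar}{{\overline G}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\slope}{sl}

\newtheorem{thmI}{Theorem}
\newtheorem*{corI}{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

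\begin{abstract}
We prove the local-global principle for divisibility by powers of all primes beyond a uniform bound for abelian varieties of any fixed dimension whose degeneration at one given place is no worse than a generic node. The base field is fixed and has a real place. No bound on rational torsion is used. Over any number field we show that failure at a prime $p$, above an explicit bound, forces the $p$-torsion to have an \'etale composition factor, and we determine exactly which Newton polygons at $p$ force the principle to hold.
\end{abstract}

\title{Uniform local-global divisibility on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a number field $k$. We say that $A$ satisfies the \defi{local-global principle for divisibility by $n$} if, for each $r\ge0$, a class in $\HH^r(k,A)$ which becomes a multiple of $n$ over every completion of $k$ is a multiple of $n$. The case $r=0$ is the problem of Dvornicich and Zannier~\cite{DZ1}. The case $r=1$ contains Cassels' question~\cite[Problem 1.3]{Cassels} on the divisibility of the Tate--Shafarevich group in the Weil--Ch\^atelet group.

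For elliptic curves over $\Q$ the principle holds for powers of $p\ge5$~\cite{PRV2,LW}, and Creutz showed that it can fail for every $2^n$ and $3^n$ with $n\ge2$~\cite{Creutz}. Over other number fields the exceptional primes are bounded in terms of the degree~\cite{PRV1,CS}. The proofs deduce this from Merel's theorem on torsion points.

In higher dimension every prime is exceptional for some abelian variety over $\Q$~\cite{CreutzWC}, so the question is whether there is a bound depending only on $g$ and $k$. \c Ciperiani and Stix~\cite{CS} and Gillibert and Ranieri~\cite{GR} gave sufficient conditions in terms of the Galois action on $A[p]$. For principally polarized surfaces, a uniform bound is deduced in~\cite{GR} from the torsion conjecture, which is open for $g\ge2$.

We obtain an unconditional bound in every dimension under a hypothesis at a single finite place $w$. Consider the semistable reduction of $A$ over a finite extension of $k_w$ with residue field $\F_q$. We call $A$ \defi{mildly degenerate at $w$} if either the toric rank is $0$, or the toric rank is $1$ and the Frobenius eigenvalues $\alpha_1,q/\alpha_1,\dots,\alpha_{g-1},q/\alpha_{g-1}$ of the abelian part are such that $q,\alpha_1,\dots,\alpha_{g-1}$ are multiplicatively independent. For $g=2$ the last condition says that the abelian part is ordinary.

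\begin{thmI}\label{thm:uniform}
Let $k$ be a number field with a real place, $w$ a finite place of $k$, and $g\ge1$. There is a constant $C(k,w,g)$ such that every abelian variety of dimension $g$ over $k$ which is mildly degenerate at $w$ satisfies the local-global principle for divisibility by $p^n$, for all $p>C(k,w,g)$ and all $n$.
\end{thmI}

In toric rank $0$ rational torsion is bounded by reduction at $w$. In toric rank $1$ no such bound is known to us when $g\ge2$, and this case is the substance of the theorem. It applies, for instance, to pencils of curves.

\begin{corI}
Let $g\ge2$ and let $a_1,\dots,a_{2g+1}\in\Q$ be distinct. Assume that for each $i$ the Jacobian of $y^2=\prod_{j\ne i}(x-a_j)$ has $2$-adic Galois image Zariski dense in $\GSp_{2g-2}$. Then there is a constant $C$ such that the Jacobians of all the curves
\[
y^2=(x-u)(x-a_1)\cdots(x-a_{2g+1}),\qquad u\in\Q\setminus\{a_1,\dots,a_{2g+1}\},
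\]
satisfy the local-global principle for divisibility by all powers of all primes $p>C$.
\end{corI}

The first step is a criterion valid over every number field. For $v\mid p$, let $K_v$ be the smallest extension of the completed maximal unramified extension of $k_v$ over which $A$ is semistable, and let $e_v$ be its absolute ramification index. A composition factor of $A[p]$ is \defi{\'etale at $v$} if $\Gal(\overline K_v/K_v)$ acts trivially on it.

\begin{thmI}\label{thm:criterion}
Let $p>(g+1)(2g+1)$. Suppose that for each composition factor $U$ of the Galois module $A[p]$ there is a place $v\mid p$ with $p>(2g+1)e_v$ at which $U$ is not \'etale. Then $A$ satisfies the local-global principle for divisibility by all powers of $p$.
\end{thmI}

Since $e_v/[k:\Q]$ is bounded in terms of $g$, the lower bound on $p$ is linear in the degree. Our last result determines when the isogeny type of one reduction is enough.

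\begin{thmI}\label{thm:newton}
Let $p>(g+1)(2g+1)$, and let $\nu$ be a symmetric Newton polygon of height $2g$ and $p$-rank $f$. The following are equivalent.
\begin{enumerate}
\item The local-global principle for divisibility by all powers of $p$ holds for every abelian variety over a number field which has good reduction with Newton polygon $\nu$ at some unramified place above $p$.
\item Either $f=0$, or $f=1$ and $g\le2$.
\end{enumerate}
\end{thmI}

The uniformity question for arbitrary abelian varieties remains open. In particular, Theorem~\ref{thm:uniform} says nothing about a variety of toric rank at least $2$ at every small place.

Gillibert and Ranieri showed that the obstruction vanishes if a Sylow $p$-subgroup of the Galois image is normalized by a fixed-point-free element of order dividing $p-1$~\cite[\S2.1]{GR}. We use a Lie algebra form of their argument. This allows us to replace their element by an average of operators built from tame inertia, and then to admit a line of fixed vectors.

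\subsection*{Notation}
Throughout, $p>(g+1)(2g+1)$ is prime, $T$ is the $p$-adic Tate module of $A$, and $M=T/p^nT$. We write $G\subset\GL(T)$ for the image of Galois and $\Z_p[G]$ for its span in $\End(T)$. A polarization gives a nondegenerate alternating form $\langle\ ,\ \rangle$ on $T\otimes\Q_p$, which $G$ multiplies by the cyclotomic character $\chi$. A \defi{factor} is a composition factor of $A[p]$. We write $P$ for the pro-$p$ subgroup of $G$ acting trivially on all factors, and $\Gbar=G/P$.

\section{The obstruction and its logarithm}

Let $\HH^1_{\rm loc}(G,M)$ be the group of classes of cocycles $c$ with $c(\sigma)\in(\sigma-1)M$ for all $\sigma\in G$. By Chebotarev's theorem, every everywhere locally trivial class in $\HH^1(k,A[p^n])$ is inflated from this group. By~\cite[Theorem 2.1]{Creutz}, the principle for $p^n$ therefore holds if $\HH^1_{\rm loc}(G,M)$ vanishes both for $A$ and for its dual. All our hypotheses are invariant under isogeny, so it suffices to prove the vanishing for $A$.

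\begin{Lemma}\label{lem:finite}
For each factor $U$, the module $\End(U)$ is semisimple and $\HH^1(\Gbar,U)=0$. No normal subgroup of $\Gbar$ has a quotient of order $p$.
\end{Lemma}

\begin{proof}
In characteristic $p$, the tensor product of two semisimple representations whose dimensions sum to less than $p+2$ is semisimple~\cite{Serre94}. This gives the first claim.

By~\cite[Theorem A]{Guralnick}, a faithful module of dimension at most $p-2$ for a finite group with no nontrivial normal $p$-subgroup is semisimple. A normal subgroup $\Gamma$ of $\Gbar$ acts faithfully and semisimply on $A[p]^{\rm ss}$, so it has no nontrivial normal $p$-subgroup. A nonzero class in $\HH^1(\Gbar,U)$ or $\HH^1(\Gamma,\F_p)$ would give a nonsplit extension. Its sum with $A[p]^{\rm ss}$ would be a faithful nonsemisimple module of dimension at most $4g+1\le p-2$.
\end{proof}

Fix a cocycle $c$ representing a class in $\HH^1_{\rm loc}(G,M)$. Let $\widetilde G$ be the group of pairs $(\sigma,y)\in G\times T$ with $y\equiv c(\sigma)\bmod p^n$, acting on $\widetilde T=T\oplus\Z_p$ by $(x,a)\mapsto(\sigma x+ay,a)$. Let $\widetilde P$ be the preimage of $P$. An \defi{origin} is a vector $o\in\widetilde T$ with last coordinate $1$. Every element of $\widetilde G$ fixes some origin modulo $p^n$.

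\begin{Lemma}\label{lem:log}
The sets $\widetilde\fp=\log\widetilde P$ and $\fp=\log P$ are $\Z_p$-Lie algebras of integral matrices. For an origin $o$, the map $\widetilde X\mapsto\widetilde Xo\bmod p^n$ descends to a linear map $c_o:\fp\to M$ such that
\begin{enumerate}
\item $c_o([X,Y])=Xc_o(Y)-Yc_o(X)$;
\item $c_o(X)\in XM$ for every $X\in\fp$; and
\item if some $m\in M$ satisfies $c_o(X)=Xm$ for all $X\in\fp$, then $c$ is a coboundary.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $u\in\widetilde G$ is unipotent modulo $p$, then $x=u-1$ satisfies $x^{2g+1}\in p\Z_p[x]$. As $2g+1<p-1$, the usual series show that
\begin{equation}\label{eq:log}
\log u\in x\cdot\Z_p[x]^\times,\qquad u=\exp(\log u)\in\Z_p[\log u].
\end{equation}
In particular $\widetilde P$ is torsion free. Its dimension is at most $\dim\GSp_{2g}+2g=(g+1)(2g+1)$. A torsion-free analytic pro-$p$ group of dimension less than $p$ is saturable~\cite[Theorem A]{GK}. Hence the limits of $(u^{p^i}u'^{p^i})^{1/p^i}$ and $[u^{p^i},u'^{p^i}]^{1/p^{2i}}$ exist in $\widetilde P$. Their logarithms are the sum and the bracket of $\log u$ and $\log u'$. So $\widetilde\fp$ is a Lie algebra, as is its quotient $\fp$. The kernel of $\widetilde\fp\to\fp$ sends $o$ into $p^nT$, so $c_o$ is well defined, and (1) is immediate.

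By~\eqref{eq:log}, $u$ fixes a vector modulo $p^n$ exactly when $\log u$ kills it modulo $p^n$. This gives (2). In (3), $\widetilde P$ fixes $o-m$ modulo $p^n$, so the class of $c$ is inflated from $\HH^1(\Gbar,M^P)$. That group vanishes by Lemma~\ref{lem:finite}.
\end{proof}

\section{Slopes and the criterion}

Let $v\mid p$, put $K=K_v$ and $e=e_v$, and assume $p>(2g+1)e$. Let $I=\Gal(\overline K/K)$. We recall some facts from~\cite[Expos\'e IX]{SGA7} and~\cite{Raynaud}. The multiplicative and connected parts of the $p$-divisible group of the N\'eron model give an $I$-stable flag
\[
T^{\rm m}\subset T^{\rm c}\subset T.
\]
The group $I$ acts by $\chi$ on $T^{\rm m}$ and, dually, trivially on $T/T^{\rm c}$. By~\cite[Corollaire 3.4.4]{Raynaud}, each character of $I$ occurring in $A[p]\otimes\overline\F_p$ has the form
\[
\psi=\omega^{a_0+a_1p+\dots+a_{r-1}p^{r-1}},\qquad 0\le a_i\le e,
\]
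where $\omega$ is a fundamental character of level $r$. Define the \defi{slope} of $\psi$ by $\slope(\psi)=(\sum a_i)/er$. This is independent of $r$ and unchanged by $\psi\mapsto\psi^p$. It lies in $\Z_{(p)}$, since one may take $r\le2g$. The slope is $1$ on $T^{\rm m}$, is $0$ on $T/T^{\rm c}$, and lies strictly between $0$ and $1$ on $T^{\rm c}/T^{\rm m}$. Thus a factor is \'etale at $v$ exactly when all its slopes are $0$. Since $2e<p-1$, comparing base $p$ digits gives
\begin{equation}\label{eq:slopes}
\psi_1/\psi_2=\psi_3/\psi_4\quad\Longrightarrow\quad\slope(\psi_1)-\slope(\psi_2)=\slope(\psi_3)-\slope(\psi_4).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For each $v$ as above choose $\tau\in\widetilde G$, of order prime to $p$, lifting a generator of the tame quotient of the image of $I$. The eigenvalues of $\tau$ on $\widetilde T$ correspond to the characters $\psi$, together with the trivial character for $\widetilde T/T$. Let $h_v\in\Z_p[\tau]$ act by $\slope(\psi)$ on the eigenspace of $\psi$. By~\eqref{eq:slopes}, $\ad h_v$ is a scalar on each isotypic component of $\End(\widetilde T)$ under conjugation by $\tau$. It therefore preserves every $\tau$-stable submodule, in particular $\widetilde\fp$.

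The trace of $h_v$ on a factor $U$ is $a/e_v$ for an integer $a$ with $0\le a\le2ge_v<p$, and $a=0$ only if $U$ is \'etale at $v$. There are fewer than $p$ factors, and fewer than $p$ hyperplanes cannot cover an $\F_p$-vector space. So some $\Z_p$-linear combination $h$ of the $h_v$ has nonzero trace on every factor.

The span of the $\widetilde G$-conjugates of $h$ normalizes $\widetilde\fp$. By Lemma~\ref{lem:finite} it contains an element $\zeta$ whose image in $\bigoplus_U\End(U)$ is the projection of $h$ onto the invariants. Let $F$ be the field $\End_G(U)$. Then $\zeta$ acts on $U$ as an element of $F$ with the same $F$-trace as $h$. As the eigenvalues of $h$ on $U$ lie in $\F_p$, this element is $\tr(h\mid U)/\dim U\in\F_p^\times$. On $\widetilde T/T$ the element $\zeta$ acts as $0$.

Decompose $\widetilde T=\bigoplus_{\lambda\in\F_p}\widetilde T_\lambda$ into generalized eigenspaces of $\zeta$ modulo $p$. Then $\widetilde T_0$ is spanned by an origin $o$, and $M_0=0$. Since $\ad\zeta$ preserves $\widetilde\fp$, this algebra is graded as well. If $X$ comes from an element of degree $\lambda$, then
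\[
c_o(X)\in XM\cap M_\lambda=XM_0=0.
\]
Hence $c_o=0$, and Lemma~\ref{lem:log} applies.
\end{proof}

The next lemma will be needed for Theorem~\ref{thm:uniform}.

\begin{Lemma}\label{lem:wild}
Let $Q\ne0$ be a subquotient of the $I$-module $A[p^\infty]$ which is free over $\Z/p^2$. Then wild inertia does not act on $Q$ by the scalars $\chi^{1/2}$.
\end{Lemma}

\begin{proof}
Suppose it does, and let $Q^{\rm m}\subset Q^{\rm c}\subset Q$ be the induced flag. The character $\chi$ maps wild inertia onto $1+p\Z_p$, so $p$ kills $Q^{\rm m}$ and $Q/Q^{\rm c}$. Thus $Q^{\rm m}\subset pQ\subset Q^{\rm c}$. As $Q/pQ\simeq pQ$, neither slope $1$ nor slope $0$ occurs in $Q$. In particular $Q=Q^{\rm c}$ is the generic fibre of a finite flat group scheme $\mathcal Q$.

The points of $Q$ are defined over $L=L_0(\mu_{p^2})$, for a finite tame extension $L_0/K$ containing $\mu_p$. Let $\sigma$ generate $\Gal(L/L_0)$ and normalize $v(p)=1$. For a primitive $p^2$-th root of unity $\eta$, the element $x=\eta-1$ satisfies $v(\sigma x/x-1)=1/p$, and its valuation measured in $L$ is prime to $p$. It therefore computes the ramification break, and $v(\sigma x/x-1)\ge1/p$ for every $x\in L^\times$. So $\sigma$ acts trivially modulo the ideal $\{x:v(x)>1/p\}$ of the integers of $L$. Consequently all points of $(\sigma-1)Q=pQ$ vanish modulo this ideal.

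The closure in $\mathcal Q$ of a simple submodule of $pQ$ is given by equations $x_i^p=\delta_ix_{i+1}$ with $0\le v(\delta_i)\le1$~\cite[\S\S1.5, 3.3]{Raynaud}. At a nonzero point these imply $v(x_i)\le1/(p-1)$ for all $i$. The scheme is not multiplicative, so $v(\delta_i)\le1-1/e$ for some $i$. For this $i$ we get $p\,v(x_i)\le1-1/e+1/(p-1)<1$, a contradiction.
\end{proof}

\section{A line of fixed vectors}

Suppose that $G$ contains an element $z$ of finite order with eigenvalues $1,t,t^2$, of multiplicities $1,2g-2,1$, where $t\in\Z_p^\times$ has order at least $5$. Write $T=T_0\oplus T_1\oplus T_2$ for the eigenspaces. Then $\chi(z)=t^2$, so $T_1$ is orthogonal to the lines $T_0=\Z_pe_0$ and $T_2=\Z_pe_2$. Scale the form so that $\langle e_0,e_2\rangle=1$. Conjugation by $z$ gives a grading $\fp=\bigoplus_{i=-2}^2\fp_i$. Let $Z$ be the centralizer of $z$ in $G$, and put
\[
\fm=\{X\in\fp_0:Xe_0=0\}.
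\]
Elements of $\fp$ are nilpotent modulo $p$, so $\fp_0e_2\subset pT_2$.

\begin{Proposition}\label{prop:line}
Suppose that $T_1$ is an orthogonal direct sum of submodules $W_j$ with the following properties.
\begin{enumerate}
\item Every finitely generated $Z$-stable submodule of $T_1\otimes\Q_p$ has the form $\bigoplus b_jW_j$ with $b_j\in\Q_p$.
\item Some $S\in\fm$ has $Se_2\notin p^2T_2$.
\item For each $j$ there is a surjection $\theta:W_j\to\Z_p$ whose extension by zero to $T$ satisfies $\theta\circ\fp_0=\theta\circ\fm$.
\item For each $j$ some $N\in\fm$ satisfies $Ne_2=0$, $NW_j\subset pW_j$ and $NW_j\not\subset p^2W_j$.
\end{enumerate}
Then $\HH^1_{\rm loc}(G,M)=0$ for all $n$.
\end{Proposition}

\begin{proof}
Lift $z$ to an element of $\widetilde G$ of the same order, and let $o$ be an origin fixed by the lift. Then $c_o$ respects the gradings. It vanishes on $\fp_{-1}$ and $\fp_{-2}$, and for $X\in\fp_i$ we have $c_o(X)\in XM\cap M_i=\Z_pXe_0$. An endomorphism of a finite abelian group which preserves all subgroups is multiplication by an integer. Hence there are $s_0,s_1,s_2\in\Z_p$ with
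\[
c_o(X)=s_iXe_0\qquad(X\in\fp_i).
\]
Let $\fa_i\subset\Z_p$ be the smallest ideal with $\fp_ie_0\subset\fa_iT_i$. We will show that
\begin{equation}\label{eq:compare}
(s_i-s_{i'})(\fa_i\cap\fa_{i'})\subset p^n\Z_p
\end{equation}
for each pair $i,i'$. If $\fa_i$ is the largest of the three ideals, it follows that $c_o(X)=s_iXe_0$ for all $X\in\fp$, and Lemma~\ref{lem:log}(3) finishes the proof.

In proving~\eqref{eq:compare} we may assume that both ideals are nonzero. We use the following consequence of Lemma~\ref{lem:log}(2): if $\lambda:T\to\Z_p$ is linear and $\lambda\circ X=0$, then $\lambda(c_o(X))\equiv0\bmod p^n$. Let $e_0^*,e_2^*$ be the coordinate functions on $T_0,T_2$, extended by zero.

\emph{The pair $(0,2)$.} Choose $X_0\in\fp_0$ and $X_2\in\fp_2$ with $X_0e_0=\alpha e_0$ and $X_2e_0=xe_2$, where $\alpha$ and $x$ generate $\fa_0$ and $\fa_2$. Subtracting a multiple of $S$, we may assume $X_0e_2=0$. Let $d$ generate the ideal $(\alpha,x)$. Then $\lambda=(xe_0^*-\alpha e_2^*)/d$ kills the image of $X_0+X_2$. So $(s_0-s_2)\alpha x/d\equiv0$, which is~\eqref{eq:compare}.

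\emph{The pair $(0,1)$.} The module $\fp_1e_0$ is $Z$-stable. By (1) it contains $\fa_1W_j$ for some $j$, which we now fix. Take $\theta$ as in (3) and adjust $X_0$ by an element of $\fm$ so that $\theta\circ X_0=0$. Choose $X_1\in\fp_1$ such that $x=\theta(X_1e_0)$ generates $\fa_1$. The previous argument applies to $X_0+X_1$, with $\theta$ in place of $e_2^*$.

\emph{The pair $(1,2)$.} The element of $\fp_1$ sending $e_0$ to $y$ lies in the symplectic Lie algebra, so it sends $u\in T_1$ to $\langle u,y\rangle e_2$. Call it $Y_y$. Write $\fa_1=p^a\Z_p$ and $\langle W_j,W_j\rangle=p^\kappa\Z_p$. Integrality of $Y_y$ gives $a+\kappa\ge0$. By (1) applied to the dual lattice of $T_1$, the form $p^{-\kappa}\langle\ ,\ \rangle$ is perfect on $W_j$.

If $a+\kappa=0$, choose $y,y'\in p^aW_j$ with $\langle y',y\rangle$ generating $\fa_1$. Then $[Y_y,Y_{y'}]e_0=2\langle y',y\rangle e_2$. Lemma~\ref{lem:log}(1) gives $(s_1-s_2)\fa_1\equiv0$.

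Now suppose $a+\kappa\ge1$, and take $N$ as in (4). Then $N/p$ is a symplectic Lie algebra element on $W_j$ which is nonzero modulo $p$. Its quadratic form is therefore nonzero modulo $p$, and there is $u\in p^{-\kappa}W_j$ with $\langle u,Nu\rangle\in p^{1-\kappa}\Z_p^\times$. Write $\fa_1\cap\fa_2=p^b\Z_p$ and put
\[
N'=p^{b+\kappa-1}N,\qquad y=N'u,\qquad x=\langle u,y\rangle.
\]
Then $N'\in\fm$ and $y\in p^bW_j\subset\fp_1e_0$, while $x$ generates $\fa_1\cap\fa_2$. Let $X_2\in\fp_2$ send $e_0$ to $xe_2$. The functional $\lambda=e_2^*-\langle u,\cdot\rangle$ is integral on $T$. It kills the image of $N'+Y_y+X_2$: the value on $e_0$ is $x-\langle u,y\rangle=0$, the value on $u'\in T_1$ is $\langle u',y\rangle+\langle N'u,u'\rangle=0$, and the value on $e_2$ is $0$. As $c_o(N')=0$, we obtain $(s_2-s_1)x\equiv0$.
\end{proof}

\section{Newton polygons}

\begin{proof}[Proof of Theorem~\ref{thm:newton}, (2) implies (1)]
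Here $e_v=1$. If $f=0$, no slope is $0$ and Theorem~\ref{thm:criterion} applies. Suppose $f=1$ and $g\le2$. Let $\tau$, of order prime to $p$, generate the tame quotient of the image of $I$ in $G$. Then $t=\chi(\tau)$ has order $p-1$.

If $g=2$, then $T^{\rm c}/T^{\rm m}$ is the Tate module of a one-dimensional formal group of height $2$ over an unramified base. Inertia acts on its $p$-torsion by a fundamental character of level $2$, and its points of order $p^2$ have valuation $1/(p^2(p^2-1))$. For either value of $g$, the element $z=\tau^{p+1}$ thus acts by $1,t,t^2$ on $T/T^{\rm c}$, $T^{\rm c}/T^{\rm m}$, $T^{\rm m}$.

By coprime action, the centralizer of $z$ in the image of $I$ maps isomorphically onto the image of $I$ on the sum of these three pieces. Its wild part is trivial modulo $p$ and fixes $e_0$, so its logarithms lie in $\fm$. Since it acts on $e_2$ by $\chi$, condition (2) of Proposition~\ref{prop:line} holds. This settles $g=1$.

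For $g=2$ take $W_1=T_1$. The element $\tau$ acts irreducibly on $T_1/p$, which gives (1). The normal pro-$p$ subgroup $P\cap Z$ of $Z$ acts trivially on $T_1/p$, so $\fp_0T_1\subset pT_1$. Let $\mathfrak s$ be the image of $p^{-1}\fm$ in $\End(T_1/p)$. The valuation of the points of order $p^2$ shows that $\dim\mathfrak s\ge2$. Identify $T_1/p$ with $\F_{p^2}$. Under conjugation by $\tau$, the module $\End(T_1/p)$ is the sum of the trivial module of $\F_{p^2}$-linear maps and the irreducible module of antilinear maps. So $\mathfrak s$ contains one of these summands. Each carries any nonzero linear form onto the whole dual space, so Nakayama's lemma gives (3).

Finally, $\mathfrak s$ contains a nonzero element of trace $0$. Lift it to $\fm$. For elements of $\fm$ the trace on $T_1$ equals the eigenvalue on $e_2$, so subtracting a multiple of $pS$ gives (4).
\end{proof}

The counterexamples come from the following groups.

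\begin{Lemma}\label{lem:example}
Let $E=\F_pe_0\oplus W^+\oplus W^-\oplus W'\oplus\F_pe_2$ be a symplectic space, with $\langle e_0,e_2\rangle=1$ and $W^\pm$ nonzero and isotropic. Assume that $\F_pe_0\oplus\F_pe_2$, $W^+\oplus W^-$ and $W'$ are mutually orthogonal. Let $D\subset\GSp(E)$ fix $e_0$ and preserve the five summands. Then there is a group $H$ with $D\subset H\subset\GSp(E)$ and a nonzero class in $\HH^1_{\rm loc}(H,E)$ which vanishes on $D$.
\end{Lemma}

\begin{proof}
For $y\in W^+$ and $x\in\F_p$, let $u(y,x)$ fix $e_2$, send $e_0$ to $e_0+y+xe_2$, and send $m\in W^+\oplus W^-\oplus W'$ to $m+\langle m,y\rangle e_2$. These maps form a group isomorphic to $W^+\times\F_p$ and normalized by $D$. Let $H$ be its product with $D$. The formula $c(u(y,x)d)=xe_2$ defines a cocycle vanishing on $D$. If $c$ were the coboundary of a vector, the elements $u(y,0)$ would force its $e_0$-coordinate to be $0$, while $u(0,1)$ would force it to be $1$.

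Let $\sigma=u(y,x)d$. If $de_2\ne e_2$, then $e_2\in(\sigma-1)E$. Otherwise $\sigma$ is symplectic and $(\sigma-1)E=(E^\sigma)^\perp$. So again $e_2\in(\sigma-1)E$, unless $\sigma$ fixes a vector $e_0+m^++m^-+\cdots$ with $m^\pm\in W^\pm$. In that case $dm^-=m^-$ and $y=(1-d)m^+$, whence $x=-\langle m^-,y\rangle=0$. In all cases $c(\sigma)\in(\sigma-1)E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:newton}, (1) implies (2)]
If (2) fails, $\nu$ is the polygon of a principally polarized $p$-divisible group over $\overline\F_p$ of the form
\[
(\Q_p/\Z_p\oplus\mu_{p^\infty})\oplus(\mathcal X\oplus\mathcal X^\vee)\oplus\mathcal X',
\]
with $\mathcal X\ne0$, and with $\mathcal X'$ either zero or coming from a supersingular elliptic curve. Every symmetric polygon is that of an abelian variety~\cite[\S5]{Oort}, and the polygon determines the polarized isocrystal. After an isogeny, our group is therefore that of a principally polarized abelian variety. Lift it summand by summand to $W(\overline\F_p)$ and apply the Serre--Tate theorem.

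Now let $X$ be a component of the moduli space with level $3$ structure. The Galois action on $p$-torsion is locally constant on $p$-adic points of $X$. By approximation we obtain a finite unramified extension $K/\Q_p$ and a nonempty open set $\Omega\subset X(K)$ of varieties with good reduction of polygon $\nu$, for which the image $D$ of Galois on the $p$-torsion is as in Lemma~\ref{lem:example}.

We use the following form of Hilbert's theorem. Let $F$ be a number field with completion $K$, and let $Y\to X$ be an irreducible finite \'etale cover of a smooth $F$-variety. Then a nonempty open subset of $X(K)$ contains a point defined over a finite extension of $F$ inside $K$, with irreducible fibre in $Y$. This follows from Hilbert irreducibility with weak approximation~\cite{Ekedahl}, applied to an \'etale map from an open subset of $X$ to affine space.

Choose $F\ni\zeta_3$ with completion $K$, and apply this to $\Omega$ and the level $p$ cover. We get $A$ with mod $p$ image $\GSp_{2g}(\F_p)$. Pass to the fixed field $k$ of the group $H$ of Lemma~\ref{lem:example}. It has a place $v$ with completion $K$ and decomposition group $D$. The lemma gives $0\ne\xi\in\HH^1(k,A[p])$ which is trivial at $v$ and at all places unramified in $k(A[p])$. Make an extension of $k$, linearly disjoint from $k(A[p])$ and split at $v$, whose completions at the remaining places kill $\xi$. Such an extension exists by Krasner's lemma and weak approximation.

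Finally, as in~\cite[Theorem 3]{DZ2}, we make $\xi$ come from a point. Apply the above form of Hilbert's theorem to the $A$-torsor defined by $\xi$ and its base change to $k(A[p])$. Over the resulting field, which still has completion $K$, the class $\xi$ is nonzero, everywhere locally trivial, and trivial in the Weil--Ch\^atelet group. It is thus the Kummer image of a point which is locally divisible by $p$ but not divisible by $p$.
\end{proof}

\section{The uniform bound}

Let $k,w,A$ be as in Theorem~\ref{thm:uniform}. In this section \defi{bounded} and \defi{large} refer to constants depending only on $k,w,g$, and $p$ is large. Fix a prime $\fP$ of $\overline\Q$ above $p$. The variety $A$ is semistable over $k(A[15])$, so the $e_v$ are bounded.

Choose an extension of $k_w$ of bounded degree over which the reduction is split semistable, and a Frobenius element over it. Its eigenvalues on $T$ are those of the abelian part, together with $1$ and $q$ if the toric rank is $1$. They lie in a finite set depending only on $w$ and $g$. Consequently:
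\begin{itemize}
\item[$(*)$] any multiplicative relation with bounded exponents among these eigenvalues which holds modulo $\fP$ holds exactly.
\end{itemize}

The following lemma goes back to Serre~\cite{Serre72}; see~\cite{LV} for a general version.

\begin{Lemma}\label{lem:det}
There is a bounded $m\ge1$ such that every subquotient $U$ of $A[p]\otimes\overline\F_p$ satisfies $(\det U)^m=\chi^b$ for a bounded integer $b$.
\end{Lemma}

\begin{proof}
Put $\delta=\det U$. A bounded power of $\delta$ is unramified outside $p$. At $v\mid p$, the restriction of $\delta$ to $I$ is $\omega^{\sum a_ip^i}$ with $0\le a_i\le2ge_v<p-1$. As $\delta$ extends to the decomposition group, we may take the level of $\omega$ to be the residue degree of $v$. So a bounded power of $\delta$ agrees on the inertia group of $k_v$ with a product of bounded powers of its fundamental characters of that level. By reciprocity there are bounded integers $m_1\ge1$ and $b_\sigma$ such that
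\[
\delta^{m_1}((x))\equiv\prod_{\sigma:k\to\overline\Q}\sigma(x)^{b_\sigma}\pmod\fP
\]
for all $x\in k^\times$ prime to $p$. Apply this to generators of the unit group. Since $p$ is large, the product is $1$ on all units. By Dirichlet's theorem, $b_\sigma+b_{\iota\sigma}$ is twice the mean of the $b_\sigma$, for every $\sigma$ and every complex conjugation $\iota$. As $k$ has a real place, each $\sigma$ is fixed by some $\iota$. So the $b_\sigma$ have a common value $b_1$, and twice the class number kills $\delta^{m_1}\chi^{-b_1}$.
\end{proof}

By Theorem~\ref{thm:criterion} we may assume that some factor $U_0$ is \'etale at every place above $p$. For this factor $b=0$ in Lemma~\ref{lem:det}. By $(*)$ and a comparison of absolute values, the toric rank is $1$ and $U_0$ is a line with Frobenius eigenvalue $1$. Its Cartier dual $U_0^\vee$ is a factor with eigenvalue $q$. Call the other factors $U_j$, $j\ge1$.

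The $2g$ eigenvalues are distinct modulo $\fP$. By Lemma~\ref{lem:det}, $(*)$ and independence, the eigenvalues on each absolutely irreducible constituent of a $U_j$ are stable under $\alpha\mapsto q/\alpha$, and $(\det U_j)^m=\chi^{m\dim U_j/2}$. Let $\phi\in G$ be the prime-to-$p$ part of the Frobenius element. The centralizer of $\phi$ in $\End(T)$ is $\Z_p[\phi]$. Let $\epsilon_j\in\Z_p[\phi]$ be the idempotent belonging to the eigenvalues of $U_j$, and put $W_j=\epsilon_jT$. These modules are mutually orthogonal, and $W_j/p\simeq U_j$ as a module over $\epsilon_j\Z_p[G]\epsilon_j$.

By~\cite[Theorem 0.2]{LP}, $\Gbar$ has normal subgroups $\Gamma_2\subset\Gamma_1$, with $\Gamma_1$ of bounded index, $\Gamma_2$ abelian of order prime to $p$, and $\Gamma_1/\Gamma_2$ a product of simple groups of Lie type in characteristic $p$. This product is generated by elements of order $p$, and it permutes the at most $2g$ characters of $\Gamma_2$ occurring in $A[p]^{\rm ss}$. Hence $\Gamma_2$ is central in $\Gamma_1$. Also $\Gamma_1=\Gamma_2[\Gamma_1,\Gamma_1]$.

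\begin{Lemma}\label{lem:z}
There is an element $z\in G$ as in Section 4 which commutes with $\phi$ and acts on $U_0,U_j,U_0^\vee$ by $1,t,t^2$. Moreover $G=PZ$, and conditions (1) and (2) of Proposition~\ref{prop:line} hold for $T_1=\bigoplus W_j$.
\end{Lemma}

\begin{proof}
Let $\tau$, of order prime to $p$, generate the tame quotient of the image of $I$ at some $v\mid p$. Then $\chi(\tau)$ has order at least $(p-1)/e_v$. Put $m'=[\Gbar:\Gamma_1]$. Some element of $\Gamma_2$ has the same determinant as $\tau^{m'}$ on every factor. The product of its conjugates under $\Gbar/\Gamma_1$ is central in $\Gbar$, so it acts on each factor $U$ through the field $\End_G(U)$. Raising it to the power $(p^l-1)/(p-1)$, where $l=(2g)!$, gives an element acting on $U$ by the scalar $\det(\tau\mid U)^{m'^2l/\dim U}$. The $m$-th power of this element acts by $1,t,t^2$ with $t=\chi(\tau)^{mm'^2l/2}$, which has order at least $5$.

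By Schur--Zassenhaus it lifts to an element $z$ of order prime to $p$ commuting with $\phi$, and $G=PZ$ by coprime action. Since $\phi\in Z$ and $Z$ acts irreducibly on each $U_j$, Nakayama's lemma gives (1).

After conjugating $I$ by an element of $P$, we may assume that $\tau$ commutes with $z$. The fixed space of $\tau$ maps isomorphically onto $T/T^{\rm c}$ and contains $e_0$. Its $\chi(\tau)$-eigenspace is $T^{\rm m}$ and contains $e_2$. By coprime action, some element $\gamma$ of the image of wild inertia commutes with $\tau$ and has $\chi(\gamma)\not\equiv1\bmod p^2$. It fixes $e_0$ and scales $e_2$, so it lies in $Z$.

Thus $\chi^{p-1}\bmod p^2$ is nontrivial on the stabilizer of $e_0$ in $Z$. The image of this stabilizer in $\Gbar$ is normal. By Lemma~\ref{lem:finite} the character is nontrivial on its intersection with $P$. Taking a logarithm gives (2).
\end{proof}

Let $\ft\subset\fp_0$ consist of the elements of $\fp$ commuting with $\phi$. Then $\ft\subset p\Z_p[\phi]$. Averaging over the group generated by $\phi$ projects $\fp_0$ onto $\ft$ and does not change the action on $e_0$ and $e_2$.

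\begin{Lemma}\label{lem:X0}
We may choose $S\in\ft\cap\fm$ acting on $T_1$ as a scalar modulo $p^2$. There is $X_0\in\ft$ with $X_0T_1=0$ and $\fp_0=\Z_pX_0+\fm$. In particular, condition (3) of Proposition~\ref{prop:line} holds.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:finite} and $G=PZ$, there is a finite sum $\sum a_\sigma\sigma$, with $\sigma\in Z$ and $\sum a_\sigma=1$, which acts on $\bigoplus_j\End(U_j)$ as the projection onto the invariants. Let $X\in\ft$ satisfy $XT_1\subset p^iT_1$, and let $X'\in\ft$ be the $\phi$-average of $\sum a_\sigma\sigma X\sigma^{-1}$. It agrees with $X$ on $e_0$ and $e_2$.

On $T_1$ we have $X'=p^iY$, with $Y\in\Z_p[\phi]$ acting $G$-equivariantly on each $U_j$. So $Y$ is a scalar on each absolutely irreducible constituent. Its eigenvalues on the $\phi$-eigenspaces for $\alpha$ and $q/\alpha$ add up to its multiplier, and these two eigenspaces belong to the same constituent. Hence $X'$ is congruent on $T_1$ to half its multiplier, modulo $p^{i+1}$.

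Applied to the $\phi$-average of $S$, this makes $S$ congruent on $T_1$ to $p$ times a unit scalar, modulo $p^2$. For general $X$ we can now subtract a multiple of $S$ from $X'$ to obtain an element which maps $T_1$ into $p^{i+1}T_1$ and agrees with $X$ on $e_0$. Start with $X\in\ft$ such that $Xe_0$ generates $\fp_0e_0$, iterate, and take a limit point.
\end{proof}

\begin{Lemma}\label{lem:nonscalar}
For each $j$ there is $X\in\fp$ such that $\epsilon_jX\epsilon_j$ is not a scalar on $W_j/p^2$.
\end{Lemma}

\begin{proof}
Suppose first that the image of $G$ in $\GL(U_j)$ has order divisible by $p$. Choose $u\in G$, unipotent modulo $p$, acting nontrivially on $U_j$. Then $u^p\in P$, and $\log u$ is a nonzero nilpotent on $U_j$. So $X=p\log u$ works. Assume from now on that this image has order prime to $p$, and that the lemma is false for $j$.

\emph{Step 1: a supplement to $P$ commutes with $\epsilon_j$.} The groups $\Gamma_1$ and $\Gamma_2$ have the same image in $\GL(U_j)$, so $U_j\otimes\overline\F_p$ is a sum of characters of $\Gamma_1$. Suppose one of these, $\psi$, agreed on $\Gamma_2$ with the central character of an absolutely irreducible $\Gamma_1$-constituent $U'$ of a different factor. Then $\det U'=\psi^{\dim U'}$ on $\Gamma_1$. Evaluating at $\phi^{m'}$ would contradict $(*)$ and independence. So no character of $\Gamma_2$ occurs both in $U_j$ and in another factor.

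Lift $\Gamma_2$ to a subgroup $\Delta\subset G$ of order prime to $p$ normalized by $\phi$. Then $\epsilon_j$ is the idempotent of $\Z_p[\Delta]$ belonging to the characters in $U_j$. The normalizer $\mathcal N$ of $\Delta$ commutes with $\epsilon_j$, and $G=P\mathcal N$ by the Frattini argument.

\emph{Step 2: $W_j/p^2$ is a subquotient.} Extend scalars to an unramified ring $\mathcal O$ over which $\phi$ has an eigenbasis $(E_a)$. Write $a^*$ for the index paired with $a$, and $\Sigma$ for the set of indices belonging to $W_j$. By $(*)$ and independence, the roots of $\GSp_{2g}$ take distinct values on $\phi$, none of them $1$. Hence
\begin{equation}\label{eq:roots}
\fp\otimes\mathcal O\ \text{is the sum of}\ \ft\otimes\mathcal O\ \text{and its intersections with the root spaces.}
\end{equation}
For $a\ne b$, let $r(a,b)$ be the ideal of $E_b$-coefficients of $(\fp\otimes\mathcal O)E_a$. Take root vectors sending $E_a$ to $xE_b$ and $E_b$ to $yE_c$. Up to sign, their bracket sends $E_a$ to $xyE_c$, or to $2xyE_c$ if $c=a^*$. So $r(a,b)r(b,c)\subset r(a,c)$ for distinct $a,b,c$. If $c=a\in\Sigma$, the bracket is diagonal with opposite entries $\pm xy$ at $a$ and $a^*$. Our assumption therefore gives
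\[
r(a,b)r(b,a)\subset p^2\mathcal O\quad(a\in\Sigma),\qquad r(a,a')\subset p^2\mathcal O\quad(a,a'\in\Sigma).
\]
By induction on length, the product of the ideals $r$ along any nonconstant path with both ends in $\Sigma$ lies in $p^2\mathcal O$.

By~\eqref{eq:log}, $P$ lies in the algebra generated by $\fp$. It follows that $\epsilon_ju\epsilon_j$ is a scalar modulo $p^2$ for $u\in P$, and that $\epsilon_ju(1-\epsilon_j)u'\epsilon_j\equiv0\bmod p^2$ for $u,u'\in P$. By Step 1, the ring $R=\Z_p[G]$ satisfies $\epsilon_jR(1-\epsilon_j)R\epsilon_j\equiv0\bmod p^2$. Put
\[
L=RW_j,\qquad Q=L/\bigl(p^2L+R(1-\epsilon_j)L\bigr).
\]
Then $Q\simeq W_j/p^2$, with $\sigma\in G$ acting as $\epsilon_j\sigma\epsilon_j$. It is a subquotient of $A[p^\infty]$ on which $P$ acts by scalars.

\emph{Step 3: the contradiction.} Let $G'$ be the kernel of the action of $G$ on $U_j$. Its action on $Q$ gives a homomorphism from $G'/P$ to $\End(U_j)/\F_p$. This is trivial by Lemma~\ref{lem:finite}. Since $G/G'$ has order prime to $p$, wild inertia lies in $G'$. It therefore acts on $Q$ by a scalar character $\psi$. The adjoint of $\epsilon_j\sigma\epsilon_j$ is $\chi(\sigma)\epsilon_j\sigma^{-1}\epsilon_j$, so $\psi^2=\chi$. This contradicts Lemma~\ref{lem:wild}.
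\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
It remains to check condition (4) of Proposition~\ref{prop:line}. Take $X$ as in Lemma~\ref{lem:nonscalar}. The decomposition~\eqref{eq:roots} uses only $(*)$ and independence. It shows that the block diagonal part of $X$ with respect to $T_0\oplus\bigoplus_iW_i\oplus T_2$ lies in $\fp_0$. This part maps $W_j$ into $pW_j$, because $\fp$ acts as zero on $U_j$. Subtract multiples of the elements $X_0$ and $S$ of Lemma~\ref{lem:X0} so that it kills $e_0$ and $e_2$. The result is still nonscalar on $W_j/p^2$, and is the required $N$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $B_i$ be the Jacobian of $y^2=\prod_{j\ne i}(x-a_j)$. By Serre's theorem on Frobenius tori~\cite{Serre81}, the independence condition holds for the reduction of $B_i$ at a set of primes of density $1$. Choose an odd prime $w$ at which it holds for every $i$, and at which the $a_i$ are integral with distinct reductions.

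If $u$ is not congruent to any $a_i$ modulo $w$, the branch points remain distinct in $\mathbb P^1(\F_w)$ and the reduction is potentially good. If $u\equiv a_i$, the reduction has a single node, and the Jacobian of its normalization is the reduction of $B_i$. Every member of the family is thus mildly degenerate at $w$, and Theorem~\ref{thm:uniform} applies.
\end{proof}

\begin{Remark}
Lemma~\ref{lem:example} shows where the hypotheses of Theorem~\ref{thm:uniform} enter. Its group preserves an isotropic subspace $W^+$ of the middle part. In toric rank $1$, independence of the Frobenius eigenvalues is what excludes such a subspace. In toric rank $2$ one could have $W^+=\Z/p$ and $W^-=\mu_p$, and the eigenvalues at $w$ do not rule this out.
\end{Remark}

\end{document}
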